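# Extending the Reach on the Neutrino Dipole Portal with Tau Decays at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study heavy neutral leptons (HNLs) coupled through the gauge-invariant neutrino dipole operators. We show that $\tau$ decays, which earlier projections omit, can be their dominant source at long-lived particle detectors. The weak dipoles $d_{W,Z}$ act in two ways: $d_W$ mediates $\tau\to NX$ at tree level, and both generate active–sterile mixing at one loop. We derive the rates in closed form, together with a lower bound that is independent of the mixing. We then estimate the single-photon yield at FASER-2 with an analytic $\tau$ flux normalised to published neutrino rates.

In the two benchmarks with $d_{W,Z}\gg d_\gamma$, the reach on the $\tau$-flavoured photon dipole becomes $5\times10^{-7}$ and $7\times10^{-8}\ {\rm GeV}^{-1}$ even for the least favourable mixing. This is about 6 and 14 times better than earlier FASER-2 projections. If the induced mixing is not tuned away, all four standard benchmarks improve by factors of about 50–350, to between $8\times10^{-8}$ and $3\times10^{-9}\ {\rm GeV}^{-1}$.

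## 1 Introduction

Neutrino masses call for physics beyond the Standard Model (SM), and many explanations involve gauge-singlet heavy neutral leptons $N$ [1]. Besides mixing with the active neutrinos, an HNL may interact through the dipole portal $d_\gamma\bar\nu_L\sigma^{\mu\nu}N F_{\mu\nu}$. A sub-GeV HNL is then a long-lived particle (LLP) whose decay yields a single photon.

Refs. [2, 3] collect the laboratory and astrophysical limits on this portal. Ref. [4] studies the upscattering of atmospheric neutrinos, and Ref. [5] that of LHC neutrinos in front of FASER-2. Liu and Zhang [6] pointed out that the accompanying dipoles $d_{W,Z}$ can enhance production without shortening the lifetime. From $pp\to W,Z,\gamma^*$ they obtained a FASER-2 reach of $d_\gamma\approx10^{-5}\ {\rm GeV}^{-1}$ in their Scenarios A and B, $10^{-5.5}\ {\rm GeV}^{-1}$ in C, and $10^{-6}\ {\rm GeV}^{-1}$ in D. Their results matter most for the weakly constrained $\tau$ flavour.

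Ref. [7] added meson decays. It found $3.5\times10^{-6}\ {\rm GeV}^{-1}$ at FASER-2 for the $\tau$ flavour and $m_N\lesssim0.12$ GeV, and $9.4\times10^{-7}\ {\rm GeV}^{-1}$ at FACET for the electron flavour. Ref. [8] recently extended such studies to two HNLs and included SHiP. Both papers neglect mixing, and both drop $d_{W,Z}$ because the weak bosons are heavy. Ref. [9] treats the virtual effects of the dipoles, also at negligible mixing.

In this work we show that $d_{W,Z}$ cannot be dropped when the parent itself decays weakly. The factor $M_W^{-4}$ then cancels in the branching ratio. Moreover, $\tau$ leptons from $D_s$ decays are far better collimated than the products of on-shell $W$ and $Z$ decays.

Several ingredients are known. Dipoles induce a Dirac mass term [2, 3, 10–12]. Production by mixing followed by radiative decay has been studied for other choices of couplings [13–15]. Production in $\tau$ decays is standard for minimal HNLs [16, 17]. To our knowledge, three things are new here: the $d_W$-mediated $\tau$ decay rates including interference, the resulting bound for arbitrary mixing, and the reach on $d_\gamma$ from the two mechanisms. The calculation is analytic and uses no event simulation.

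Section 2 defines the model and computes the induced mixing. Section 3 derives the production rates and the FASER-2 yield. Section 4 gives the sensitivities, and Section 5 concludes.

## 2 Neutrino Dipole Portal Model

As in Ref. [6], $N$ is a Dirac fermion and lepton number is conserved. It couples to the $\tau$ doublet, unless stated otherwise, through

$$
\mathcal L\supset \bar L\left(d_{\mathcal W}\mathcal W^a_{\mu\nu}\frac{\sigma^a}{2}+d_BB_{\mu\nu}\right)\tilde H\sigma^{\mu\nu}N_R+{\rm h.c.}\tag{2.1}
$$

After electroweak symmetry breaking,

$$
\mathcal L\supset d_W\,\bar\tau_L\sigma^{\mu\nu}N_RW^-_{\mu\nu}+\bar\nu_L\sigma^{\mu\nu}N_R\,(d_\gamma F_{\mu\nu}+d_ZZ_{\mu\nu})+{\rm h.c.}\tag{2.2}
$$

With $a=d_{\mathcal W}/d_B$, and $s_w,c_w$ the sine and cosine of the weak angle,

$$
r\equiv\frac{d_W}{d_\gamma}=\frac{\sqrt2\,a}{2c_w+as_w},\qquad d_Z=\frac{d_W/\sqrt2-s_wd_\gamma}{c_w}.\tag{2.3}
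$$

The same symmetries allow the mass terms $-(m_N\bar N_L+m_D\bar\nu_L)N_R+{\rm h.c.}$ One neutrino remains exactly massless, and the mixing is $U\simeq m_D/m_N$. No seesaw relation therefore forces $U$ to be small.

The dipoles contribute to $m_D$ at one loop. The HNL emits $V=W,Z$ at a dipole vertex, and the internal lepton $f=\tau,\nu$ reabsorbs it through $g_V\bar\nu_L\gamma^\mu f_LV_\mu$. Here $g_W=g/\sqrt2$ and $g_Z=g/(2c_w)$. Define

$$
\Gamma^\mu(q)=i\sigma^{\mu\nu}q_\nu=q^\mu-\gamma^\mu\not q=\not q\gamma^\mu-q^\mu .\tag{2.4}
$$

Since $q_\mu\Gamma^\mu=0$, the gauge-dependent part of the propagator drops out. There is no Goldstone loop, because every vertex of Eq. (2.1) contains a vector field. Closing the $W^+W^-$ contact vertex gives $\sigma^{\mu\nu}g_{\mu\nu}=0$.

We neglect terms of relative size $m_{N,\tau}^2/M_V^2$. In $D$ dimensions $\gamma_\mu\not\ell\,\Gamma^\mu(\ell)=(D-1)\ell^2$, so

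$$
-i\,\delta m_D=\sum_V\int\!\frac{d^D\ell}{(2\pi)^D}\,ig_V\gamma_\mu\,\frac{i\not\ell}{\ell^2}\,2id_V\Gamma^\mu(\ell)\,\frac{-i}{\ell^2-M_V^2}
=-2(D-1)\sum_V\int\!\frac{d^D\ell}{(2\pi)^D}\frac{g_Vd_V}{\ell^2-M_V^2}.\tag{2.5}
$$

After $\overline{\rm MS}$ subtraction,

$$
\delta m_D=\frac{3}{8\pi^2}\sum_Vg_Vd_VM_V^2\left(\ln\frac{\mu^2}{M_V^2}+\frac13\right).\tag{2.6}
$$

The logarithm is the broken-phase form of the known running of the dipoles into $(\bar L\tilde HN_R)(H^\dagger H)$ [10, 11].

Set $\mu=\Lambda$, the scale at which Eq. (2.1) is generated, and collect the tree-level term and the constant into $m_0$. For $\Lambda=1$ TeV,

$$
U=\frac{m_0+Kd_\gamma}{m_N},\qquad K=\left(571\,\frac{d_W}{d_\gamma}+561\,\frac{d_Z}{d_\gamma}\right){\rm GeV}^2 .\tag{2.7}
$$

The coefficient $K$ vanishes only at $a\simeq0.42$. Table 1 gives its benchmark values.

| Scenario | $a$ | $r$ | $d_Z/d_\gamma$ | $K$ [GeV²] |
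|---|---|---|---|---|
| A | 0 | 0 | −0.55 | −306 |
| B | $2s_w/c_w$ | 0.68 | 0 | 388 |
| C | −3 | −13.26 | −11.25 | $-1.39\times10^4$ |
| D | −3.73 | 173.5 | 139.6 | $1.77\times10^5$ |

*Table 1. The scenarios of Ref. [6], with signs restored, and the coefficient $K$.*

The effective theory does not fix $m_0$, so we treat two cases.

- **Case I.** The mixing takes the value that minimises production. The resulting reach also holds at $U=0$, the choice made in Refs. [6–8].
- **Case II.** We set $m_0=0$. The resulting reach holds whenever $m_0$ does not cancel the logarithm, that is, for $|m_0+Kd_\gamma|\ge|Kd_\gamma|$.

## 3 Signals of the HNLs at the LHC

### 3.1 Production and Decay of the HNL

Consider $\tau(p)\to N(p')X(q)$, where $X$ is any state created by the charged current. The SM current $\bar u_\nu\gamma^\mu P_Lu_\tau$ is replaced by

$$
j^\mu=\bar u_N\left[U^*\gamma^\mu+\frac{\kappa^*}{m_\tau}\Gamma^\mu(q)\right]P_Lu_\tau,\qquad
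\kappa=-\frac{2\sqrt2\,m_\tau d_W}{g}.\tag{3.1}
$$

Numerically, $|\kappa|^2=59.3\ {\rm GeV}^2\,|d_W|^2$. The $W$ propagator is the same as in the SM decay and cancels in the branching ratio.

Let $x=m_N^2/m_\tau^2$, $y=q^2/m_\tau^2$ and $\lambda=(1+x-y)^2-4x$. In units with $m_\tau=1$,

$$
2p\cdot p'=1+x-y,\qquad 2p\cdot q=1-x+y,\qquad 2p'\cdot q=1-x-y .
$$

If $X$ has spin one, summing over its internal variables gives a function of $y$ times $T_{\mu\nu}=-g_{\mu\nu}+q_\mu q_\nu/y$. Eq. (2.4) implies $\Gamma^\mu\not p\,\Gamma_\mu=4(p\cdot q)\not q-y\not p$ and ${\rm Tr}[\gamma^\mu\not p\,\Gamma_\mu]=12\,p\cdot q$. The spin sum is therefore

$$
y\,T_{\mu\nu}\sum j^\mu j^{\nu*}=t_U|U|^2+t_d|\kappa|^2+2t_i\,{\rm Re}(U\kappa^*),\tag{3.2}
$$

with

$$
\begin{aligned}
t_U&=2y\,p\cdot p'+4(p\cdot q)(p'\cdot q)=(1-x)^2+y(1+x)-2y^2,\\
t_d&=2y\left[4(p\cdot q)(p'\cdot q)-y\,p\cdot p'\right]=y\left[2(1-x)^2-y(1+x)-y^2\right],\\
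t_i&=6\sqrt x\,y\,p\cdot q=3\sqrt x\,y\,(1-x+y).
\end{aligned}\tag{3.3}
$$

As a check, $t_Ut_d=t_i^2$ at the endpoint $y=(1-\sqrt x)^2$, where only one amplitude survives.

Dividing by the SM rate eliminates the hadronic matrix element:

$$
\frac{d{\rm Br}(\tau\to NX)}{dy}=\frac{d{\rm Br}(\tau\to\nu X)}{dy}\,
\frac{\lambda^{1/2}\left[t_U|U|^2+t_d|\kappa|^2+2t_i{\rm Re}(U\kappa^*)\right]}{(1-y)^2(1+2y)} .\tag{3.4}
$$

For $X=\ell\bar\nu$ with a massless lepton, the SM spectrum is $2B_\ell(1-y)^2(1+2y)$, where $B_\ell$ is the leptonic branching ratio. We thus need $f_j=2\int\lambda^{1/2}t_j\,dy$ over $0<y<(1-\sqrt x)^2$.

Define $J_n=\int y^n\lambda^{1/2}dy$. Direct integration gives $J_0=\tfrac12(1-x^2)+x\ln x$. Integrating $d(y^n\lambda^{3/2})/dy$ gives

$$
(n+3)J_{n+1}=(2n+3)(1+x)J_n-n(1-x)^2J_{n-1}-\delta_{n0}(1-x)^3 .
$$

It follows that

$$
\begin{aligned}
f_U&=1-8x+8x^3-x^4-12x^2\ln x,\\
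f_d&=\tfrac25\left[1-15x-80x^2+80x^3+15x^4-x^5-60x^2(1+x)\ln x\right],\\
f_i&=\tfrac12\sqrt x\left[3+44x-36x^2-12x^3+x^4+12x(2+3x)\ln x\right].
\end{aligned}\tag{3.5}
$$

The first line is the standard result for mixing [17].

We add the $\rho$ as a narrow resonance at $y_\rho=0.190$, and the pion at $y_\pi=0.0062$. The pion current is proportional to $q_\mu$, so only the standard mixing term [17] contributes to that channel. For $j=U,d,i$, define

$$
F_j=(B_e+B_\mu)f_j+B_\rho\left.\frac{\lambda^{1/2}t_j}{(1-y)^2(1+2y)}\right|_{y_\rho}
+\delta_{jU}B_\pi\left.\frac{\lambda^{1/2}[(1-x)^2-y(1+x)]}{(1-y)^2}\right|_{y_\pi},\tag{3.6}
$$

where $B_e+B_\mu=0.352$, $B_\rho=0.255$ and $B_\pi=0.108$ [18].

Every omitted channel adds a non-negative rate. Completing the square in $U$ gives

$$
\boxed{\ {\rm Br}(\tau\to NX)\ \ge\ F_U\left|U+\frac{F_i}{F_U}\kappa\right|^2+F_{\min}|\kappa|^2,\qquad F_{\min}=F_d-\frac{F_i^2}{F_U}\ }\tag{3.7}
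$$

Table 2 shows that, for $m_N\le0.8$ GeV, no value or phase of $U$ removes more than about 30% of the dipole rate in these channels.

| $m_N$ [GeV] | 0.1 | 0.2 | 0.3 | 0.4 | 0.6 | 0.8 |
|---|---|---|---|---|---|---|
| $F_U$ | 0.703 | 0.667 | 0.614 | 0.547 | 0.393 | 0.239 |
| $F_d$ | 0.210 | 0.191 | 0.165 | 0.136 | 0.081 | 0.038 |
| $F_i$ | 0.035 | 0.060 | 0.074 | 0.079 | 0.071 | 0.050 |
| $F_{\min}$ | 0.209 | 0.186 | 0.156 | 0.124 | 0.068 | 0.028 |

*Table 2. The coefficients in Eq. (3.7).*

In Case I we use ${\rm Br}=F_{\min}|\kappa|^2$. In Case II all four scenarios have $|\kappa/U|\lesssim0.01$, and we use ${\rm Br}=F_U|Kd_\gamma/m_N|^2$.

The HNL decays with $\Gamma(N\to\nu\gamma)=|d_\gamma|^2m_N^3/4\pi$ [2]. For $m_N\le0.8$ GeV, weak decays through mixing add at most about $3\times10^{-14}|U|^2$ GeV to the width [17]. They hardly attenuate the flux before FASER-2 if $|U|^2\lesssim10^{-3}$, which we assume. Decays through $d_{W,Z}$ are negligible at these masses [6].

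### 3.2 Analysis for the FASER-2 Detector

We use the setup of Ref. [6], so that the results can be compared directly. The decay volume has radius 1 m and length $\Delta=5$ m, and ends at $L=480$ m. The luminosity is $3\ {\rm ab}^{-1}$. The 100 GeV visible-energy threshold is imposed as $E_N>E_c=200$ GeV.

**The $\tau$ flux.** The $\tau$ leptons that produce HNLs also produce the forward $\nu_\tau$ beam, so we normalise the flux to that beam. This step is a parametrisation and is our main source of uncertainty. Summing over both charges, we take

$$
\frac{dn}{dE\,d^2p_T}=\frac{n_0}{E}\,e^{-E^2/E_0^2}\,\frac{e^{-p_T^2/p_0^2}}{\pi p_0^2}.\tag{3.8}
$$

Decay products are treated as collinear with the $\tau$. Their angular spread is absorbed into an effective width $p_0=2$ GeV, which we vary in Section 4.

Let $z_\nu\simeq0.45$ be the total $\nu_\tau$ energy per unit $\tau$ energy. About 0.35 comes from the $\tau$ decay and 0.10 from $D_s\to\tau\nu$. Using $d^2p_T=E^2d\Omega$, the neutrino energy flow at polar angle $\vartheta$ is

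$$
\frac{d\mathcal E_\nu}{d\Omega}=\frac{z_\nu n_0E_0^3}{4\sqrt\pi\,p_0^2}\left(1+\frac{\vartheta^2}{\vartheta_0^2}\right)^{-3/2},\qquad \vartheta_0=\frac{p_0}{E_0}.\tag{3.9}
$$

The number of charged-current events per tonne is $6.02\times10^{29}\,(\sigma/E)\,L^{-2}\,d\mathcal E_\nu/d\Omega$. We take $\sigma/E\simeq0.45\times10^{-38}\ {\rm cm^2/GeV}$, averaged over $\nu_\tau$ and $\bar\nu_\tau$.

For $150\ {\rm fb}^{-1}$ at 13 TeV, Ref. [19] predicts 21.6 events in FASER$\nu$ (1.2 t) and 8.8 in SND@LHC (0.8 t). These are the lower of its two generator averages. At $3\ {\rm ab}^{-1}$ they correspond to 360 and 220 events per tonne. Including the crossing angle, the mean squared distances of the two detectors from the collision axis are $0.016$ and $0.178\ {\rm m}^2$. Matching Eq. (3.9) at these two points gives

$$
\vartheta_0=1.32\ {\rm mrad},\qquad E_0=1.5\ {\rm TeV},\qquad n_0=5.9\times10^{12}.
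$$

Let $b=1+(1\,{\rm m}/L\vartheta_0)^2=3.49$. The number and mean energy of $\tau$ leptons aimed at FASER-2 are then

$$
n_\tau=\frac{n_0}{2}\ln b=3.7\times10^{12},\qquad
\langle E_\tau\rangle=\sqrt\pi E_0\,\frac{1-b^{-1/2}}{\ln b}=1.0\ {\rm TeV}.\tag{3.10}
$$

This is 4% of the $8.7\times10^{13}$ $\tau$ leptons in the forward hemisphere implied by the $D_s$ cross section of Ref. [7].

At fixed $y$, an unpolarised $\tau$ gives a flat distribution of $z=E_N/E_\tau$, with mean $(1+x-y)/2\approx0.4$. We approximate the HNL spectrum by $e^{-E_N/\bar E}/\bar E$, with $\bar E=400$ GeV.

At long lifetime the spectrum enters only through $S=\langle\Theta(E_N-E_c)E_c/E_N\rangle$, and the exponential gives $S=0.28$. Using Eq. (3.8) directly at fixed $z$ gives instead

$$
S=\frac{2\,[h(u)-h(\sqrt b\,u)]}{\ln b},\qquad h(u)=e^{-u^2}-\sqrt\pi\,u\,{\rm erfc}\,u,\qquad u=\frac{E_c}{zE_0}.
$$

This equals 0.31, 0.41, 0.36 and 0.30 at $z=0.2$, 0.4, 0.6 and 0.8. Its average over $0<z<0.8$ is 0.30, so the exponential is adequate.

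**The yield.** Put $t=E_N/\bar E$ and $\xi=Lm_N\Gamma/\bar E$. The probability to decay in the detector obeys

$$
P=e^{-\xi/t}\left(e^{\Delta\xi/(Lt)}-1\right)\ge\frac\Delta L\,\frac\xi t\,e^{-\xi/t}.
$$

Define $I_k=\int_{1/2}^\infty t^{-k}e^{-t}dt$, so that $I_1=0.560$ and $I_2=0.653$. Jensen's inequality with the weight $e^{-t}/(tI_1)$ gives

$$
\int_{1/2}^\infty e^{-t}P\,dt\ \ge\ \frac\Delta L\,I_1\,\xi\,e^{-\xi I_2/I_1}.
$$

Writing $w=\xi I_2/I_1$, we obtain for this flux

$$
N_{\rm signal}\ge1.85\times10^{10}\;{\rm Br}(\tau\to NX)\;w\,e^{-w},\qquad
w=\left(\frac{|d_\gamma|\,m_N^2}{4.21\times10^{-8}\ {\rm GeV}}\right)^2 .\tag{3.11}
$$

As a rough check, we apply the same angular fraction and spectrum to HNLs from vector mesons (Appendix A). Three events then require $d_\gamma\simeq3.7\times10^{-6}\ {\rm GeV}^{-1}$ at $m_N\simeq0.11$ GeV. The simulation of Ref. [7] gives $3.5\times10^{-6}\ {\rm GeV}^{-1}$. The parents and cuts differ, so such close agreement is partly accidental.

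## 4 Results

Eliminating $d_\gamma$ in favour of $w$, and with all quantities in GeV units, Eq. (3.11) becomes

$$
N_{\rm signal}\ge Q\,w^2e^{-w},\qquad
Q=\begin{cases}1.94\times10^{-3}\,F_{\min}\,r^2/m_N^4&\text{Case I},\\[2pt]
3.3\times10^{-5}\,F_U\,K^2/m_N^6&\text{Case II}.\end{cases}\tag{4.1}
$$

Following Refs. [6, 7], we require three events, which presumes negligible background and full photon efficiency. The right-hand side reaches three if $Q\ge3e^2/4$. The sensitive band then includes the interval between the two roots of $Qw^2e^{-w}=3$. Table 3 lists its lower edge.

| $m_N$ [GeV] | 0.1 | 0.2 | 0.3 | 0.4 | 0.6 | 0.8 | Best of Refs. [6, 7], any mass |
|---|---|---|---|---|---|---|---|
| Case I, C | 110 | 60 | 53 | – | – | – | 320 |
| Case I, D | 30 | 15 | 11 | 8.7 | 7.2 | – | 100 |
| Case II, A | 14 | 10 | 8.7 | 7.9 | 7.6 | – | 350 |
| Case II, B | 13 | 9.2 | 7.7 | 7.0 | 6.6 | – | 350 |
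| Case II, C | 2.1 | 1.5 | 1.3 | 1.1 | 1.0 | 1.0 | 320 |
| Case II, D | 0.60 | 0.43 | 0.36 | 0.32 | 0.28 | 0.28 | 100 |

*Table 3. FASER-2 reach on the $\tau$-flavoured $d_\gamma$, in units of $10^{-8}\ {\rm GeV}^{-1}$. A dash means that Eq. (4.1) stays below three events.*

**Case I.** The reach improves by a factor of about 6 in Scenario C and 14 in Scenario D. This needs no assumption about the loop. It holds with the Lagrangian, detector and cut of Ref. [6].

In Ref. [6], LEP matched FASER-2 in Scenario C and surpassed it in D. That ordering is now reversed. We have ${\rm Br}(Z\to\nu N)=|d_Z|^2M_Z^3/(6\pi\Gamma_Z)$, which is below $3\times10^{-5}$ at every entry of Table 3, too small to affect the invisible width. Requiring a decay within 2 m leaves less than $3\times10^{-8}$. The single-photon limit is of order $10^{-6}$ [20].

**Case II.** Scenarios A and B improve by a factor of about 50 over Ref. [7], and by more than 100 over Ref. [6]. Their mass range grows from about 0.12 GeV to beyond 0.6 GeV. Scenarios C and D improve by more than 300.

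These numbers depend only mildly on the ultraviolet assumption. If a cancellation leaves a fraction $\epsilon$ of $Kd_\gamma$, the reach at $w\ll1$ weakens as $\epsilon^{-1/2}$. Varying $\Lambda$ from 0.3 to 10 TeV changes it by a factor of about 1.4 either way.

In Scenario A at $m_N=0.1$ GeV, meson decays dominate production only if $m_0$ cancels the loop to a few parts in a thousand. If that tuning is imposed, we obtain no significant improvement in Scenarios A and B.

**Uncertainties.** At $w\ll1$ the reach scales as the inverse fourth root of the yield.

- Varying $p_0$ from 1.5 to 3 GeV at fixed neutrino rates changes the long-lifetime yield by $+26\%$ to $-34\%$.
- A true cut $E_\gamma>100$ GeV has an efficiency between $(1-v)^2$ and $1-v^2$, with $v=100\ {\rm GeV}/E_N$, depending on the HNL polarisation. It multiplies the long-lifetime yield by 0.6–1.3.
- Forward charm production has a scale uncertainty of a factor 0.25–2 [21]. A fourfold smaller flux weakens the best reach in each row by at most a factor of two, so every row still improves on earlier work.

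Supernova and atmospheric-neutrino limits [2, 4] can overlap the low-mass end of Table 3. The new channels also operated at past beam dumps, whose data we have not recast.

**Electron flavour.** In Case II, existing data already constrain a dipole coupled to the electron doublet. NA62 limits $|U_e|^2$ at the level of $10^{-9}$ over most of the range 144–462 MeV, for lifetimes above 50 ns [22]. The dipole vertex does not contribute to $K^+\to e^+N$, so this limit applies directly to Eq. (2.7).

At $m_N=0.3$ GeV the lifetime condition is $d_\gamma<8\times10^{-8}\ {\rm GeV}^{-1}$. Within that range, NA62 excludes $d_\gamma\gtrsim3\times10^{-8}\ {\rm GeV}^{-1}$ in Scenarios A and B. This band lies more than an order of magnitude below the FACET projection of Ref. [7].

## 5 Conclusion

The weak dipole couplings affect HNL production far below the electroweak scale. We derived the rates for $\tau\to NX$ through $d_W$ and showed in Eq. (3.7) that mixing cannot cancel them.

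With a $\tau$ flux normalised to published neutrino rates, this channel alone takes the FASER-2 reach to $d_\gamma\simeq5\times10^{-7}\ {\rm GeV}^{-1}$ in Scenario C and $7\times10^{-8}\ {\rm GeV}^{-1}$ in Scenario D. Unless it is tuned away, the mixing induced by the same couplings extends the reach to about $7\times10^{-8}\ {\rm GeV}^{-1}$ in A and B, $10^{-8}\ {\rm GeV}^{-1}$ in C, and $3\times10^{-9}\ {\rm GeV}^{-1}$ in D.

Appendix A shows that the same decays can also dominate production for FACET and SHiP. Precise contours will require a simulation of the flux and backgrounds, for which Eq. (3.4) supplies the decay spectra.

## A Projected gain at other experiments

At $m_N=0.4$ GeV, the leading meson source in the single-HNL model is the decay of neutral vector mesons $V$. The width in Refs. [7, 8] can be written as

$$
{\rm Br}(V\to\nu\bar N+\bar\nu N)={\rm Br}(V\to e^+e^-)\,\frac{|d_\gamma|^2m_V^2}{2\pi\alpha}\,(1-x_V)^2(1+2x_V),\qquad x_V=\frac{m_N^2}{m_V^2}.\tag{A.1}
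$$

At $x_V=0$, the coefficients of $|d_\gamma|^2$ for $(\rho,\omega,\phi,J/\psi,\Upsilon)$ are $(6.2\times10^{-4},\ 9.9\times10^{-4},\ 6.8\times10^{-3},\ 12.5,\ 47)\ {\rm GeV}^2$.

For the LHC, the forward-hemisphere cross sections are $(1.86\times10^{14},\ 1.74\times10^{14},\ 2.09\times10^{13},\ 3.93\times10^{10},\ 5.3\times10^{8})$ fb, and $5.4\times10^{11}$ fb for $D_s^\pm$ [7]. For light $N$, the vector mesons give a total of $9.4\times10^{11}|d_\gamma|^2\ {\rm GeV^2\,fb}$, the value used in Section 3.2.

For SHiP, the multiplicities per proton are $(1.42,\ 1.43,\ 0.050,\ 1.39\times10^{-5},\ 8.2\times10^{-9})$, and $4.48\times10^{-5}$ for $D_s^\pm$ [8].

With ${\rm Br}(D_s\to\tau\nu)=5.36\%$ [18], Table 4 gives the ratio $R$ of HNLs from $\tau$ decays to HNLs from vector mesons. It does not depend on $d_\gamma$ or on our flux parametrisation.

| | I, C | I, D | II, A | II, B | II, C | II, D |
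|---|---|---|---|---|---|---|
| LHC | 42 | $7\times10^3$ | $1.0\times10^4$ | $1.7\times10^4$ | $2\times10^7$ | $3.5\times10^9$ |
| SHiP | 1.3 | 220 | 320 | 510 | $7\times10^5$ | $1\times10^8$ |

*Table 4. The production ratio $R$ at $m_N=0.4$ GeV.*

The lifetime is the same for both sources. If their acceptances are comparable, which we have not verified in detail, the long-lifetime reach improves by $(1+R)^{1/4}$ over meson-based projections. For SHiP, which has the best reach in Ref. [8], this is a factor of about 4 in Case I, Scenario D, and between 4 and 100 in Case II.
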